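\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsthm, enumerate, mathtools, mathrsfs}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQbar}{\overline{\QQ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\CG}{\mathrm{CG}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\cl}{cl}
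\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\norm}{norm}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\TSym}{TSym}
\newcommand{\tbt}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{The Asai--Flach Euler system via a telescoping sum}
\author{Claude}
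\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the theorem of Lei, Loeffler and Zerbes that the Asai--Flach classes satisfy Euler system norm relations. The Euler factor comes from a telescoping series of Hecke operators. The argument needs no local representation theory, and it is the same at split primes, inert primes, ramified primes and primes dividing the level.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An Euler system controls Selmer groups because the norm maps between cyclotomic fields multiply its classes by Euler factors. In geometric examples the classes are quickly defined, and the labour lies in making the Euler factor appear. Lei, Loeffler and Zerbes \cite{LLZ} did this for the Asai representation of a Hilbert modular form over a real quadratic field. We give a new proof of their main theorem, in the following form.

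\begin{ltheorem}\label{thm:A}
 Let $F$ be a real quadratic field of discriminant $\Delta$. Let $\cF$ be a cuspidal Hilbert eigenform over $F$ with level $\fN$, character $\varepsilon$ and weights $(k+2,k'+2)$, where $k,k'\ge0$ have the same parity. Write $M_{L_v}(\cF)$ for its Asai representation at a place $v\mid p$ of a coefficient field $L$. Fix an integer $0\le j\le\min(k,k')$ and a generator $a$ of $\cO_F/\ZZ$.

 Then the Asai--Flach classes of Definition \ref{def:AFf} satisfy
 \[
  \AF^{[\cF,j]}_{\et,m,a}\in H^1\left(\ZZ\left[\mu_m,\tfrac{1}{mp\Delta\Nm(\fN)}\right],M_{L_v}(\cF)^*(-j)\right)\qquad(m\ge1),
 \]
 and for every prime $\ell\nmid m$ we have
 \[
  \norm^{\ell m}_m\AF^{[\cF,j]}_{\et,\ell m,a}
  =\ell^j\sigma_\ell\Big[(\ell-1)\big(1-\ell^{k+k'-2j}\varepsilon(\ell)\sigma_\ell^{-2}\big)-\ell P_\ell(\cF,\ell^{-1-j}\sigma_\ell^{-1})\Big]\AF^{[\cF,j]}_{\et,m,a}.
 \]
 If $\ell$ divides both $m$ and $\fN$, the norm is instead $\alpha(\ell)\,\AF^{[\cF,j]}_{\et,m,a}$, where $\alpha(\ell)$ is the normalised $U(\ell)$-eigenvalue.
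\end{ltheorem}

Here $\sigma_\ell$ is the arithmetic Frobenius, $\varepsilon(\ell)=0$ unless $\ell$ is prime to $\fN$, and $P_\ell(\cF,X)$ is the Euler factor of Asai's Dirichlet series. For $\ell\nmid p\Delta\Nm(\fN)$ it equals $\det(1-X\Frob_\ell^{-1}\mid M_{L_v}(\cF))$. For $\ell\mid\fN$ it equals $1-\alpha(\ell)X$, and the displayed multiplier becomes $\alpha(\ell)-\ell^j\sigma_\ell$.

The classes are those of \cite{LLZ}, and we prove the relations already in motivic cohomology (Theorem \ref{thm:mot}).\footnote{The formula agrees with \cite[Theorem 3.5.3]{LLZ}. The factor $\ell$ in front of $P_\ell$ is omitted in its restatement as Corollary 4.4.7 there.} In \cite{LLZ} the relation for $\ell\nmid m\fN$ requires $\ell$ to be prime to $\fN$, and either inert or split into narrowly principal ideals. We need no such restriction. We work with rational coefficients, and do not revisit the integral, Iwasawa-theoretic or non-vanishing results of that paper.

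The idea is as follows. A pushforward of Eisenstein classes is recorded by a function of a matrix and a vector. At the prime $\ell$ there is a basic function $\xi$, and an increasing sequence of indicator functions $\theta_0,\theta_1,\dots$, where $\theta_n$ accounts for the classes of conductor dividing $\ell^n$. The norm relation amounts to expressing $\theta_1-\theta_0$ in terms of $\xi$.

\begin{ltheorem}\label{thm:B}
 For every prime $\ell$ and every level $\fN$ we have $\ell\theta_0-\theta_1=\ell P_\ell(\ell^{-1})\,\xi$, where $P_\ell$ is the Euler factor with Hecke operator coefficients.
\end{ltheorem}

We never compute the effect of the coefficients of $P_\ell$ on $\xi$. Instead we apply the \emph{inverse} of $P_\ell$, which is essentially $\sum T(\ell^n)X^n$, to the other side. A short argument with $2\times2$ matrices (Lemma \ref{lem:key}) gives
\[
 T(\ell^n)\,(\ell\theta_0-\theta_1)=\ell\theta_n-\theta_{n+1}\qquad\text{for all }n\ge0.
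\]
At $X=\ell^{-1}$ the series therefore converges, as a series of real-valued functions, and telescopes.

\begin{remark*}
 The proof in \cite{LLZ} computes the image of the classes under each degeneracy map and reassembles the Euler factor from the results. It treats inert and split primes separately, the latter by adapting \cite[Theorem 5.5.1]{KLZ17}. Grossi \cite{Grossi} reached all unramified primes, in Galois cohomology, using local zeta integrals and a multiplicity one theorem in the manner of \cite{LSZ}. Groutides \cite{GroutidesRS,Groutides} obtained integral motivic relations, and an optimality statement for them, from a cyclicity theorem for Hecke modules. There are also general frameworks due to Shah \cite{Shah}, based on double coset decompositions, and to Cai, Fan and Lai \cite{CFL}, based on the relative Satake isomorphism. Here \S\ref{sect:local} takes the place of all of these tools.

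 The language is borrowed from these works. Proposition \ref{prop:cl} is the equivariant map of \cite{LSZ,Grossi}, written on the function space used in \cite{CFL}. Evaluating at a fixed vector, and using the operator $1-S$ alongside it, are devices of Groutides. Up to normalisation, $\ell\theta_0-\theta_1$ is Grossi's test datum, so at good primes Theorem \ref{thm:B} is a known identity. The cancellation in Lemma \ref{lem:key} is analogous to the $q$-expansion identity $U(g^{[p]}\cdot Vh)=0$ used by Darmon and Rotger \cite{DR}, and the summation imitates Asai's unfolding \cite{Asai}. Our contribution is to derive the norm relations from that lemma and that summation.
\end{remark*}

\section{Setup and notations}

\subsection{Fields and groups}

Write $\cO=\cO_F$, $\cO_\ell=\cO\otimes\ZZ_\ell$, $F_\ell=F\otimes\QQ_\ell$ and $N\ZZ=\fN\cap\ZZ$. The notation $\ell\mid\fN$ means $\fN\subseteq\ell\cO$. Let
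\[
 H=\GL_2\ \subset\ G^*\ \subset\ G=\Res_{F/\QQ}\GL_2,
\]
where $G^*$ consists of the matrices with determinant in $\mathbf{G}_m$. Vectors are rows, and we put
\[
 e=(0,1),\qquad u_x=\tbt1x01,\qquad d(r)=\tbt r001.
\]
We write $\|\cdot\|$ for the absolute value on $\Af^\times$, so that $\|m\|=1/m$ for a positive integer $m$. The level groups are
\[
 U_1(\fN)=\{g\in\GL_2(\widehat\cO):eg\equiv e\bmod\fN\},\qquad
 U[m]=\{g\in U_1(\fN)\cap G^*(\Af):\det g\equiv1\bmod m\}.
\]
Let $U_\ell$ be the component of $U[1]$ at $\ell$, and $U^1_\ell=U_\ell\cap\SL_2(\cO_\ell)$.

\subsection{Shimura varieties}

Let $Y_H(K)$ and $Y^*(W)$ be the Shimura varieties over $\QQ$ for $H$ and $G^*$, of levels $K$ and $W$. Put $Y_1^*(\fN)=Y^*(U[1])$, and let $Y_1(\fN)$ be the Shimura variety for $G$ of level $U_1(\fN)$.

All levels are taken sufficiently small, meaning that the associated arithmetic groups act without fixed points (modulo totally positive central units, in the case of $G$). For $U_1(\fN)$ this is part of the definition of $M_{L_v}(\cF)$ in \cite[\S4.4]{LLZ}, where it is arranged by stabilising $\cF$ if necessary. It forces $N>1$. The tower of varieties above $Y^*(W)$ is then a pro-\'etale $W$-torsor, and likewise for $H$.

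An element $g\in G^*(\Af)$ acts on the left of the tower by $[h,\tau]\mapsto[hg^{-1},\tau]$. This action lifts to $\cO$-linear quasi-isogenies of the universal abelian surface $\cA$. Similarly $h\in H(\Af)$ acts on the universal elliptic curve $\cE$, by a quasi-isogeny of degree $\|\det h\|$. The natural map $\iota$ between the two towers is $H(\Af)$-equivariant, and $\iota^*\cA=\cO\otimes\cE$. If $gKg^{-1}\subseteq W$, we obtain a finite morphism
\[
 g\iota:Y_H(K)\longrightarrow Y^*(W).
\]

The Weil pairing identifies $Y^*(U[m])$ with $Y_1^*(\fN)\times\Spec\QQ(\mu_m)$. Under this identification $g$ raises roots of unity to the power $\chi(g)=\|\det g\|\det g\in\widehat\ZZ^\times$. In particular the Galois automorphism attached to $b\in\widehat\ZZ^\times$ is the pullback $d(b)^*$. Let $b_\ell\in\widehat\ZZ^\times$ be $1$ at $\ell$ and $\ell$ at all other primes, and put $\sigma_\ell=d(b_\ell)^*$. For $\ell\nmid m$ this is the arithmetic Frobenius of $\QQ(\mu_m)$.

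\subsection{Hecke operators and the Asai Euler factor}

Fix a prime $\ell$, and let
\[
 D_n=\{\gamma\in M_2(\cO_\ell):\det\gamma=\ell^n,\ e\gamma\equiv e\bmod\fN\}.
\]
Given a right action $\gamma\mapsto\gamma^*$ of $G^*(\QQ_\ell)$ on a vector space, we define operators on the $U^1_\ell$-invariants by
\[
 T_n=\sum_{\gamma\in U^1_\ell\backslash D_n}\gamma^*,\qquad
 S=\begin{cases}\stbt\ell00\ell^*&\text{if }\ell\nmid N,\\0&\text{if }\ell\mid N.\end{cases}
\]
They commute with $d(b)^*$ for $b\in\ZZ_\ell^\times$. The left or right cosets of $U^1_\ell$ in $D_n$ are in natural bijection with those defining the usual Hecke operator $T(\ell^n\cO)$ of level $U_1(\fN)$. Since $U_\ell\backslash G^*(\QQ_\ell)$ injects into $U_1(\fN)_\ell\backslash G(\QQ_\ell)$, the operators $T_n$ and $S$ satisfy the usual Hecke relations on $U_\ell$-invariants. In particular they commute there.

\begin{definition}
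 The Asai Euler factor $P_\ell(X)$, acting on $U_\ell$-invariants, is defined by
 \begin{equation}\label{eq:P}
  P_\ell(X)\sum_{n\ge0}T_nX^n=1-\ell^2SX^2.
 \end{equation}
\end{definition}

Its coefficient of $X^i$ is a polynomial in $S$ and the $T_n$. This polynomial is homogeneous of degree $i$ if we put $\deg T_n=n$ and $\deg S=2$.

\begin{lemma}[cf.~\cite{Asai}]\label{lem:poly}
 The series $P_\ell(X)$ is a polynomial of degree at most $4$.
\end{lemma}

\begin{proof}
 For a prime $\fl\mid\ell$, Hecke's recursion \cite[\S2]{Shimura} reads
 \[
  \sum_n T(\fl^n)X^n=\big(1-T(\fl)X+\Nm(\fl)S(\fl)X^2\big)^{-1},
 \]
 with $S(\fl)=0$ if $\fl\mid\fN$. Factor the quadratic formally as $(1-\alpha X)(1-\beta X)$, so that $T(\fl^n)=h_n\coloneqq\sum_{i=0}^n\alpha^i\beta^{n-i}$. If $\ell$ splits, define $\alpha',\beta',h_n'$ in the same way for $\bar\fl$. Summing geometric series gives
 \[
 \begin{array}{l|l|l|l}
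  \ell&T_n&\ell^2S&P_\ell(X)\\ \hline
  \text{inert}&h_n&\alpha\beta&(1-\alpha X)(1-\beta X)(1-\alpha\beta X^2)\\
  \text{split}&h_nh_n'&\alpha\beta\alpha'\beta'&(1-\alpha\alpha'X)(1-\alpha\beta'X)(1-\beta\alpha'X)(1-\beta\beta'X)\\
  \text{ramified}&h_{2n}&\alpha^2\beta^2&(1-\alpha^2X)(1-\alpha\beta X)(1-\beta^2X).
 \end{array}
 \]
 These identities are symmetric in each pair of roots, so they hold in the Hecke algebra.
\end{proof}

For $\ell\nmid\Delta N$ this is the polynomial of \cite[\S2.7]{LLZ}, and for $\ell\mid\fN$ it is $1-T_1X$. The proof of the norm relations will use only \eqref{eq:P} and the fact that $P_\ell$ is a polynomial.

\section{Asai--Flach classes}

\subsection{Motivic cohomology}

Let $L$ be a number field containing $F$. We use relative Chow motives with coefficients in $L$ \cite{DM}. Put $\sH=h^1(\cE)^\vee$. The action of $\cO$ splits $h^1(\cA)^\vee$ as $\sH^{(1)}\oplus\sH^{(2)}$, and we put
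\[
 \sV=\TSym^k\sH^{(1)}\otimes\TSym^{k'}\sH^{(2)}.
\]
Quasi-isogenies act invertibly on these motives, so the ad\`elic groups act on their cohomology, with $g_*=(g^{-1})^*$.

The motivic cohomology groups are direct summands of higher Chow groups of fibre powers of $\cE$ or $\cA$, tensored with $L$. We use two standard properties of them. Pushforward along finite morphisms commutes with \'etale base change. For a finite Galois cover, pullback identifies the cohomology of the base with the invariants. We may thus regard the cohomology at each level as a subspace of the direct limit over all levels.

Let $T'(\ell^n)$, $S'(\ell)$ and $P'_\ell(X)$ denote $T_n$, $S$ and $P_\ell(X)$ acting on the cohomology of $Y_1^*(\fN)$. These are the covariant operators of \cite[\S2.6]{LLZ}, in whose notation $S'(\ell)=\ell^{k+k'}\langle\ell^{-1}\rangle$. We let them act on $Y_1^*(\fN)\times\Spec\QQ(\mu_m)$ through the first factor. Since $\chi(\gamma)=b_\ell^{-n}$ for $\gamma\in D_n$, at level $U[m]$ we have
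\begin{equation}\label{eq:twist}
 T_n=\sigma_\ell^{-n}\,T'(\ell^n),\qquad S=\sigma_\ell^{-2}\,S'(\ell).
\end{equation}

\subsection{Eisenstein classes and the Clebsch--Gordan map}

Put $\kappa=k+k'-2j$. We quote the existence of the Eisenstein symbol, which for $\kappa=0$ is given by Siegel units. A \emph{Schwartz function} means a locally constant $\QQ$-valued function of compact support.

\begin{theorem}[{Be\u\i linson \cite{Beilinson}; see \cite[\S\S7.1--7.2]{LSZ}}]\label{thm:eis}
 There is a linear map $\phi\mapsto\Eis_\phi$, from Schwartz functions on $\Af^2$ vanishing at $0$ to $\varinjlim_KH^1_{\mot}(Y_H(K),\TSym^\kappa\sH(1))$, such that
 \[
  h_*\Eis_\phi=\Eis_{\phi(\,\cdot\,h)}\qquad\text{for all }h\in H(\Af).
 \]
 The indicator function $\phi_M$ of $e+M\widehat\ZZ^2$ is sent to the class $\Eis^\kappa_{\mot,M}$ of \cite[Theorem 4.1.1]{KLZ20}.
\end{theorem}

We have $\iota^*\sV=\TSym^k\sH\otimes\TSym^{k'}\sH$. The Clebsch--Gordan map $\TSym^\kappa\otimes\det^j\to\TSym^k\otimes\TSym^{k'}$ of representations of $\GL_2$, together with the Weil pairing $\bigwedge^2\sH\cong L(1)$, gives a morphism
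\[
 \CG:\TSym^\kappa\sH\longrightarrow\iota^*\sV(-j).
\]
Its scalar normalisation is immaterial here, and we take that of \cite[\S3.3]{LLZ}. An isogeny multiplies the Weil pairing by its degree, so
\begin{equation}\label{eq:CG}
 h_*\circ\CG=\|\det h\|^j\,\CG\circ h_*.
\end{equation}

\subsection{Classes over cyclotomic fields}

Let $m\ge1$ and $a\in\cO$. Put
\[
 g_m=d(1/m)\,u_a=u_{a/m}\,d(1/m),\qquad
 K_m=\left\{h\in\GL_2(\widehat\ZZ):h\equiv1\bmod\stbt mm{mN}{mN}\right\}.
\]
The formula
\begin{equation}\label{eq:conj}
 g_m\tbt{h_1}{h_2}{h_3}{h_4}g_m^{-1}=\tbt{h_1+ah_3}{\big(h_2+a(h_4-h_1)-a^2h_3\big)/m}{mh_3}{h_4-ah_3}
\end{equation}
shows that $g_mK_mg_m^{-1}\subseteq U[m]$.

\begin{definition}
 The motivic Asai--Flach class is
 \[
  \AF_{m,a}=(g_m\iota)_*\,\CG(\Eis_{\phi_{mN}})\in H^3_{\mot}\big(Y^*(U[m]),\sV(2-j)\big),
 \]
 where the pushforward is taken from $Y_H(K_m)$.
\end{definition}

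This is the class $\AF^{[k,k',j]}_{\mot,m,\fN,a}$ of \cite{LLZ}, where $g_m$ is written $s_m\circ u_a$. (As in \S7.2 of that paper, the Eisenstein class is pulled back to level $K_m$ before it is pushed forward.)

\begin{theorem}\label{thm:mot}
 Let $\ell$ be a prime such that $a\notin\ell\cO+\ZZ$.
 \begin{enumerate}[(i)]
  \item If $\ell\nmid m$, then
  \[
   \norm^{\ell m}_m\AF_{\ell m,a}=\ell^j\sigma_\ell\Big[(\ell-1)\big(1-\ell^{-2j}S'(\ell)\sigma_\ell^{-2}\big)-\ell P_\ell'(\ell^{-1-j}\sigma_\ell^{-1})\Big]\AF_{m,a}.
  \]
  \item If $\ell\mid m$ and $\ell\mid\fN$, then $\norm^{\ell m}_m\AF_{\ell m,a}=T'(\ell)\,\AF_{m,a}$.
 \end{enumerate}
\end{theorem}

We prove this in \S\ref{sect:norm}, after deducing Theorem \ref{thm:A} from it.

\section{Eigenforms and Galois representations}

The passage to Galois cohomology is the usual one, as in \cite[\S4]{LLZ}.

\subsection{The Asai representation}

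Let $\cF$ have weight $(k+2,k'+2,t,t')$, where $k+2t=k'+2t'$, and suppose that $L$ contains its Hecke eigenvalues $\lambda(\fn)$. Put $\alpha(n)=n^{-t-t'}\lambda(n\cO)$. We define $P_\ell(\cF,X)$ by making the substitutions
\begin{equation}\label{eq:eigen}
 T'(\ell^n)\mapsto\alpha(\ell^n),\qquad S'(\ell)\mapsto\ell^{k+k'}\varepsilon(\ell)
\end{equation}
in $P'_\ell(X)$.

The representation $(\TSym^k\otimes\det^t)\boxtimes(\TSym^{k'}\otimes\det^{t'})$ of $G$ defines a lisse $L_v$-sheaf on $Y_1(\fN)$. Let $\sW$ be its Tate twist by $-t-t'$. The pullback of $\sW$ along the finite \'etale map $\jmath:Y_1^*(\fN)\to Y_1(\fN)$ is the \'etale realisation of $\sV$. By definition, $M=M_{L_v}(\cF)$ is the $\cF$-eigenspace in $H^2_{\et}(Y_1(\fN)_{\QQbar},\sW^\vee)$. We use the following classical facts.
\begin{enumerate}[(a)]
 \item The eigensystem of $\cF$, even with finitely many primes omitted, occurs in the cohomology only in degree $2$, and its eigenspace is the same with compact supports \cite{Harder}. By Poincar\'e duality, $M^*$ is the largest quotient of $H^2_{\et}(Y_1(\fN)_{\QQbar},\sW(2))$ on which the covariant Hecke operators act by the eigenvalues of $\cF$.
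 \item The representation $M$ is the tensor induction to $\QQ$ of the two-dimensional Galois representation of $\cF$, twisted by $t+t'$ \cite{BL,Nekovar}. By the table in Lemma \ref{lem:poly}, it follows that $P_\ell(\cF,X)=\det(1-X\Frob_\ell^{-1}\mid M)$ for $\ell\nmid p\Delta N$.
 \item Away from $\Delta N$, the varieties $Y_1^*(\fN)$ and $Y_1(\fN)$ have smooth models, with smooth toroidal compactifications whose boundaries are relative normal crossing divisors \cite[\S1]{Dimitrov}. The \'etale realisation of $\Eis_{\phi_{mN}}$ extends to the modular curve over $\ZZ[1/mNp]$ \cite{Kings}, \cite[\S4]{KLZ17}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:A}}

By (a), there is an element $\pi$ of the commutative Hecke algebra over $L_v$ which acts as $1$ on $M^*$ and kills $H^3_{\et}(Y_1(\fN)_{\QQbar},\sW)$. Let $E$ be a number field, and let $c\in H^3_{\mot}(Y_1^*(\fN)_E,\sV(2-j))$, with realisation $c_{\et}$ in continuous \'etale cohomology. Then $\pi\jmath_*c_{\et}$ vanishes over $\QQbar$. The Hochschild--Serre spectral sequence, followed by projection to $M^*$, therefore gives a class
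\[
 \pr_\cF(c)\in H^1(E,M^*(-j)).
\]
Two choices $\pi,\pi'$ give the same class, since each agrees with the choice $\pi\pi'$.

\begin{definition}\label{def:AFf}
 We put $\AF^{[\cF,j]}_{\et,m,a}=\pr_\cF(\AF_{m,a})\in H^1(\QQ(\mu_m),M^*(-j))$.
\end{definition}

Let $q\nmid mp\Delta N$ be a prime, and choose $\pi$ using only Hecke operators prime to $q$. The maps $g_m\iota$, $\jmath$ and $\pi$ involve only level structures and isogenies prime to $q$, so by (c) the whole construction extends over $\ZZ_{(q)}$. Also by (c), the higher direct images of $\sW$ on $\Spec\ZZ_{(q)}$ are lisse. The Leray spectral sequence over $\ZZ_{(q)}[\mu_m]$ now shows that $\AF^{[\cF,j]}_{\et,m,a}$ is unramified above $q$. So this class lies in the group stated in Theorem \ref{thm:A}.

The map $\pr_\cF$ commutes with Galois automorphisms and with norms. It converts Hecke operators into the scalars \eqref{eq:eigen}. Indeed, the operators for $G^*$ and $G$ have common coset representatives, and the determinant twists account for the factor $n^{-t-t'}$ in $\alpha(n)$. Applying $\pr_\cF$ to Theorem \ref{thm:mot} therefore gives the relations of Theorem \ref{thm:A}.\qed

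\section{Norm relations}\label{sect:norm}

We first translate Theorem \ref{thm:mot} into a statement about functions. That statement is proved in \S\ref{sect:local}.

\subsection{From functions to classes}

Let $\sS$ be the space of functions $f:G^*(\Af)\times\Af^2\to\QQ$ with the following properties:
\begin{itemize}
 \item $f(gh,zh)=f(g,z)$ for all $h\in H(\Af)$;
 \item in the first variable, $f$ is left invariant under some open compact $W$, and is supported on finitely many double cosets $WgH(\Af)$;
 \item each $f(g,\cdot)$ is a Schwartz function vanishing at $0$.
\end{itemize}
The group $G^*(\Af)$ acts on $\sS$ by $(\gamma^*f)(g,z)=f(\gamma g,z)$. The function $f(g,\cdot)$ is invariant under $K_g=H(\Af)\cap g^{-1}Wg$. Pushing forward from the curves $Y_H(K_g)$, we may thus define
\[
 \cl(f)=\sum_{g\in W\backslash G^*(\Af)/H(\Af)}\|\det g\|^{-j}\,(g\iota)_*\,\CG(\Eis_{f(g,\cdot)})\in H^3_{\mot}\big(Y^*(W),\sV(2-j)\big).
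\]

\begin{proposition}\label{prop:cl}
 The class $\cl(f)$ is independent of the representatives $g$ and, in the direct limit, of $W$. The map $\cl$ is linear, and $\cl(\gamma^*f)=\|\det\gamma\|^j\,\gamma^*\cl(f)$.
\end{proposition}

\begin{proof}
 Multiplying $g$ on the left by an element of $W$ changes nothing. For $h\in H(\Af)$, Theorem \ref{thm:eis} gives $h_*\Eis_{f(gh,\cdot)}=\Eis_{f(g,\cdot)}$. By \eqref{eq:CG}, the terms for $g$ and $gh$ are then equal.

 Let $W'\subseteq W$ be open. The pullback of the cover $Y^*(W')\to Y^*(W)$ along $g\iota$ is the cover of $Y_H(K_g)$ defined by the right $K_g$-set $W'\backslash Wg$. Splitting this set into orbits identifies the cover with
 \[
  \coprod_{g'\in W'\backslash WgH(\Af)/H(\Af)}Y_H\big(H(\Af)\cap g'^{-1}W'g'\big).
 \]
 We may take each $g'$ in $Wg$, so that $f(g',\cdot)=f(g,\cdot)$. Independence of $W$ now follows from \'etale base change, and linearity follows from this.

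 For the last formula, compute $\cl(\gamma^*f)$ at level $\gamma^{-1}W\gamma$ using the representatives $\gamma^{-1}g$.
\end{proof}

Combining this with \eqref{eq:twist}, we find that for $U[m]$-invariant $f$,
\begin{equation}\label{eq:hecke}
 \cl(T_nf)=(\ell^{-j}\sigma_\ell^{-1})^n\,T'(\ell^n)\cl(f),\qquad
 \cl(Sf)=(\ell^{-j}\sigma_\ell^{-1})^2\,S'(\ell)\cl(f).
\end{equation}

\subsection{The function of an Asai--Flach class}

Define $\sS_\ell$ in the same way as $\sS$, with $\QQ_\ell$ in place of $\Af$ and without requiring vanishing at $0$. The group $H(\QQ_\ell)$ is transitive on non-zero vectors, and these are dense. So $f\in\sS_\ell$ is determined by the values $f(g,e)$.

Let
\[
 C=F_\ell/(\cO_\ell+\QQ_\ell)\cong\QQ_\ell/\ZZ_\ell.
\]
For a finitely supported function $\delta:C\to\QQ$, we define $\Theta(\delta)\in\sS_\ell$ by
\[
 \Theta(\delta)(g,e)=\begin{cases}\delta(x)&\text{if }g\in U^1_\ell\stbt rx01\text{ for some }r\in\QQ_\ell^\times,\ x\in F_\ell,\\0&\text{otherwise.}\end{cases}
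\]
In the first case $r=\det g$, and $x$ is unique modulo $\cO_\ell$. The formula is right invariant under the stabiliser of $e$ in $H(\QQ_\ell)$, so it extends by $H(\QQ_\ell)$-invariance to all non-zero vectors; we give it the value $0$ at the zero vector. Clearly
\begin{equation}\label{eq:galois}
 d(b)^*\,\Theta(\one_x)=\Theta(\one_{x/b})\qquad(b\in\ZZ_\ell^\times,\ x\in C).
\end{equation}
Hence, if $mx=0$ in $C$, then $\Theta(\one_x)$ is the indicator function of the orbit $U[m]_\ell\,(u_x,e)\,H(\QQ_\ell)$. The fibre of this orbit above $u_x$ is the orbit of $e$ under an open compact subgroup of $H(\QQ_\ell)$, so it is open and compact. This confirms that $\Theta(\delta)\in\sS_\ell$.

\begin{definition}
 Put $\theta_n=\Theta(\one_{C[\ell^n]})$ for $n\ge0$. If $\ell\mid N$, put $\xi=\theta_0$. If $\ell\nmid N$, let $\xi$ be the indicator function of $U_\ell\,(\{1\}\times\ZZ_\ell^2)\,H(\QQ_\ell)$.
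\end{definition}

These functions are all $U_\ell$-invariant, and
\begin{equation}\label{eq:xi}
 (1-S)\,\xi=\theta_0.
\end{equation}
This is trivial if $\ell\mid N$. Otherwise it follows from $(Sf)(g,z)=f(g,z/\ell)$ and $\ZZ_\ell^2\smallsetminus\ell\ZZ_\ell^2=e\GL_2(\ZZ_\ell)$.

When the prime varies we indicate it by a subscript on $\Theta$ and $\xi$.

\begin{lemma}\label{lem:AF}
 We have $\AF_{m,a}=m^j\cl(f_{m,a})$, where
 \[
  f_{m,a}=\bigotimes_{q\mid m}\Theta_q(\one_{a/m})\otimes\bigotimes_{q\nmid m}\xi_q\in\sS.
 \]
\end{lemma}

\begin{proof}
 The function $f_{m,a}$ is $U[m]$-invariant and is supported above $U[m]g_mH(\Af)$. It vanishes at $z=0$ because $N>1$. Let $K'=H(\Af)\cap g_m^{-1}U[m]g_m$. The map $g_m\iota$ factors through $Y_H(K')$, and the pushforward of $\Eis_{\phi_{mN}}$ to this curve is $\Eis_{\phi'}$, where $\phi'=\sum_{h\in K'/K_m}\phi_{mN}(\,\cdot\,h)$. As $\|\det g_m\|=m$, it remains to check that $\phi'=f_{m,a}(g_m,\cdot)$. We do this at each prime $q$.

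 If $q\nmid mN$, then $K'_q=K_{m,q}$, and both factors are the indicator function of $\ZZ_q^2$.

 If $q\mid mN$, the factor of $f_{m,a}$ is $\Theta_q(\one_{a/m})$. This is the indicator function of the orbit of $(g_m,e)=(u_{a/m},e)\,d(1/m)$, whose fibre above $g_m$ is $eK'_q$. The factor of $\phi_{mN}$ is the indicator function of $eK_{m,q}$, and its translates cover $eK'_q$. They are disjoint provided the stabiliser of $e$ in $K'_q$ lies in $K_{m,q}$. To see that it does, take $(h_3,h_4)=(0,1)$ in \eqref{eq:conj}. The determinant condition gives $h_1\equiv1\bmod m$, and integrality then gives $h_2\equiv0\bmod m$.
\end{proof}

\subsection{The local identity}\label{sect:local}

\begin{lemma}\label{lem:key}
 Let $\delta:C\to\QQ$ be finitely supported. Suppose that $\delta$ has sum zero on every coset of $C[\ell]$, or that $\ell\mid\fN$. Then for all $n\ge0$,
 \[
  T_n\,\Theta(\delta)=\Theta\big(\delta(\ell^n\,\cdot\,)\big).
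 \]
\end{lemma}

\begin{proof}
 Fix $g\in G^*(\QQ_\ell)$, and put $r=\det g$ and $p_y=\stbt{\ell^nr}y01$. A coset $U^1_\ell\gamma\subseteq D_n$ can contribute to the left-hand side at $(g,e)$ only if it contains some $p_yg^{-1}$, and then $y$ is unique modulo $\cO_\ell$. Thus
 \[
  T_n\Theta(\delta)(g,e)=\sum_{y\in J/\cO_\ell}\delta(y),\qquad\text{where }J=\{y\in F_\ell:p_yg^{-1}\in D_n\}.
 \]

 Suppose first that $g\in U^1_\ell\stbt rx01$ for some $x$. We may assume $g=\stbt rx01$. Then $p_yg^{-1}=\stbt{\ell^n}{y-\ell^nx}01$, so $J=\ell^nx+\cO_\ell$ and the sum is $\delta(\ell^nx)$, as required.

 For any other $g$ we must show that the sum vanishes, and we may assume $J\ne\varnothing$. Then the bottom row $\rho=eg^{-1}$ of $p_yg^{-1}$ is integral and congruent to $e$ modulo $\fN$. Its entries generate an invertible ideal $\fc$ of $\cO_\ell$, prime to $\fN$. If $\fc=\cO_\ell$, then $\rho=ew$ for some $w\in U^1_\ell$. In that case $wg$ fixes $e$, which puts us in the first case. So $\fc$ is a proper ideal. This is impossible when $\ell\mid\fN$, so we may assume the hypothesis on $\delta$.

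 The top row of $p_yg^{-1}$ is $y\rho$ plus a constant vector, so $J$ is a coset of $\fc^{-1}\supsetneq\cO_\ell$. Now $\cO_\ell+\QQ_\ell$ contains no $\cO_\ell$-module strictly larger than $\cO_\ell$. Indeed, write $\cO_\ell=\ZZ_\ell\oplus\ZZ_\ell\omega$. Such a module would contain some $s\in\QQ_\ell\smallsetminus\ZZ_\ell$, and hence $s\omega\notin\cO_\ell+\QQ_\ell$. So the image of $\fc^{-1}$ in $C$ is non-zero, and therefore contains $C[\ell]$. Thus $J/\cO_\ell$ maps onto a union of cosets of $C[\ell]$, with fibres of equal size, and the sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
 Put $\eta=\ell\theta_0-\theta_1$. The lemma applies to $\delta=\ell\one_0-\one_{C[\ell]}$, and gives $T_n\eta=\ell\theta_n-\theta_{n+1}$. Since each $\theta_n$ takes only the values $0$ and $1$, we have
 \[
  \sum_{n\ge0}\ell^{-n}\,T_n\eta=\sum_{n\ge0}\big(\ell^{1-n}\theta_n-\ell^{-n}\theta_{n+1}\big)=\ell\theta_0,
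 \]
 the series converging absolutely in $\RR$ at every point.

 The operator $P_\ell(\ell^{-1})$ is a finite linear combination of translations. We may therefore apply it term by term and regroup. By \eqref{eq:P} and \eqref{eq:xi}, the result is
 \[
  (1-S)\,\eta=\ell P_\ell(\ell^{-1})\,\theta_0=(1-S)\,\ell P_\ell(\ell^{-1})\,\xi.
 \]

 Finally, $1-S$ is injective on $\sS_\ell$. For $\ell\mid N$ it is the identity. For $\ell\nmid N$, if $f=Sf$ then each $f(g,\cdot)$ is a Schwartz function invariant under $z\mapsto z/\ell$, and so is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mot}}

Write $f_{m,a}=f'\otimes f_\ell$, where $f_\ell$ is the factor at $\ell$. Applying \eqref{eq:galois} at the primes other than $\ell$ gives
\[
 f_{\ell m,a}=d(b_\ell)^*\big(f'\otimes\Theta(\one_{a/\ell m})\big).
\]
The norm map is the sum of the operators $d(b)^*$, where $b$ runs over the units of $\ZZ_\ell$ congruent to $1$ modulo $m\ZZ_\ell$, taken modulo $\ell m\ZZ_\ell$. Since $a\notin\ell\cO+\ZZ$, the element $a/\ell m$ generates $C[\ell m]$. Its multiples by the $b^{-1}$ therefore run once through the set
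\[
 B=\{x\in C:\ \ell x=a/m,\ x\ne0\}.
\]
By Lemma \ref{lem:AF}, Proposition \ref{prop:cl} and \eqref{eq:galois}, we obtain
\[
 \norm^{\ell m}_m\AF_{\ell m,a}=\ell^j\sigma_\ell\cdot m^j\cl\big(f'\otimes\Theta(\one_B)\big).
\]

In case (i) we have $f_\ell=\xi$ and $B=C[\ell]\smallsetminus\{0\}$. By \eqref{eq:xi} and Theorem \ref{thm:B},
\[
 \Theta(\one_B)=\theta_1-\theta_0=(\ell-1)\theta_0-(\ell\theta_0-\theta_1)=\big[(\ell-1)(1-S)-\ell P_\ell(\ell^{-1})\big]f_\ell.
\]
The result follows from \eqref{eq:hecke} and the homogeneity of the coefficients of $P_\ell$.

In case (ii) we have $f_\ell=\Theta(\one_{a/m})$ and $\one_B=\one_{a/m}(\ell\,\cdot\,)$. Lemma \ref{lem:key} gives $\Theta(\one_B)=T_1f_\ell$, and the result again follows from \eqref{eq:hecke}.\qed

\begin{remark}
 The other assertions of \cite[Theorem 3.5.3]{LLZ} can be read off from Lemma \ref{lem:AF}. The class depends only on $a$ modulo $m\cO+\ZZ$, and \eqref{eq:galois} gives the Galois action on it. For $\fl\mid\ell$, the trace from level $\fl\fN$ to level $\fN$ sends $\Theta(\delta)$ to $\Theta(\delta)$, because the stabiliser of $e$ in $U^1_\ell$ does not depend on the level. So the trace preserves $\AF_{m,a}$ if $\ell\mid mN$. Otherwise, by \eqref{eq:xi}, it introduces the factor $1-\ell^{-2j}S'(\ell)\sigma_\ell^{-2}$.
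\end{remark}

\begin{remark}
 One also obtains relations with the exact Euler factor, in the form found in \cite{Grossi,Groutides}. Suppose $a$ generates $\cO/\ZZ$, and for square-free $m$ put
 \[
  c_m=\cl\Big(\bigotimes_{q\mid m}q^{-1}\Theta_q(\one_0-\one_{a/q})\otimes\bigotimes_{q\nmid m}\xi_q\Big).
 \]
 For $\ell\nmid m$, the norm of the factor of $c_{\ell m}$ at $\ell$ is $\ell^{-1}(\ell\theta_0-\theta_1)$. Theorem \ref{thm:B} therefore gives $\norm^{\ell m}_mc_{\ell m}=P'_\ell(\ell^{-1-j}\sigma_\ell^{-1})\,c_m$.
\end{remark}

\begin{thebibliography}{Grou24b}

\bibitem[Asa77]{Asai}
T.~Asai, \emph{On certain Dirichlet series associated with Hilbert modular forms and Rankin's method}, Math. Ann. \textbf{226} (1977), 81--94.

\bibitem[Bei86]{Beilinson}
A.~Be\u\i linson, \emph{Higher regulators of modular curves}, Contemp. Math., vol.~55, Amer. Math. Soc., 1986, pp.~1--34.

\bibitem[BL84]{BL}
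J.-L.~Brylinski and J.-P.~Labesse, \emph{Cohomologie d'intersection et fonctions $L$ de certaines vari\'et\'es de Shimura}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 361--412.

\bibitem[CFL24]{CFL}
L.~Cai, Y.~Fan and S.~Lai, \emph{Euler systems and relative Satake isomorphism}, arXiv:2410.18392.

\bibitem[DR14]{DR}
H.~Darmon and V.~Rotger, \emph{Diagonal cycles and Euler systems I: a $p$-adic Gross--Zagier formula}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{47} (2014), 779--832.

\bibitem[DM91]{DM}
C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. reine angew. Math. \textbf{422} (1991), 201--219.

\bibitem[Dim05]{Dimitrov}
M.~Dimitrov, \emph{Galois representations modulo $p$ and cohomology of Hilbert modular varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 505--551.

\bibitem[Gros20]{Grossi}
G.~Grossi, \emph{On norm relations for Asai--Flach classes}, Int. J. Number Theory \textbf{16} (2020); arXiv:1810.02273.

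\bibitem[Grou24a]{GroutidesRS}
A.~Groutides, \emph{On Rankin--Selberg integral structures and Euler systems for $\GL_2\times\GL_2$}, arXiv:2407.01377.

\bibitem[Grou24b]{Groutides}
A.~Groutides, \emph{On integral aspects of Asai periods and Euler systems for $\Res_{E/\QQ}\GL_2$}, arXiv:2409.17888.

\bibitem[Har87]{Harder}
G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. \textbf{89} (1987), 37--118.

\bibitem[Kin15]{Kings}
G.~Kings, \emph{Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm}, London Math. Soc. Lecture Note Ser., vol.~418, Cambridge Univ. Press, 2015.

\bibitem[KLZ17]{KLZ17}
G.~Kings, D.~Loeffler and S.L.~Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Cambridge J. Math. \textbf{5} (2017), 1--122.

\bibitem[KLZ20]{KLZ20}
G.~Kings, D.~Loeffler and S.L.~Zerbes, \emph{Rankin--Eisenstein classes for modular forms}, Amer. J. Math. \textbf{142} (2020), 79--138.

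\bibitem[LLZ18]{LLZ}
A.~Lei, D.~Loeffler and S.L.~Zerbes, \emph{Euler systems for Hilbert modular surfaces}, Forum Math. Sigma \textbf{6} (2018), e23; arXiv:1607.07813.

\bibitem[LSZ22]{LSZ}
D.~Loeffler, C.~Skinner and S.L.~Zerbes, \emph{Euler systems for $\mathrm{GSp}(4)$}, J. Eur. Math. Soc. \textbf{24} (2022), 669--733; arXiv:1706.00201.

\bibitem[Nek18]{Nekovar}
J.~Nekov\'a\v r, \emph{Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{51} (2018), 1179--1252.

\bibitem[Sha24]{Shah}
S.W.A.~Shah, \emph{On constructing zeta elements for Shimura varieties}, arXiv:2409.03517.

\bibitem[Shi78]{Shimura}
G.~Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. \textbf{45} (1978), 637--679.

\end{thebibliography}
\end{document}
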